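# Amplitude distribution of eigenfunctions in weakly disordered mixed billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäcker and Schubert predicted, from a restricted random wave model, that the amplitudes of irregular eigenfunctions in a mixed system follow a mixture of Gaussians determined by the classical density. We prove this prediction for true eigenfunctions of a planar billiard with a weak random potential. The potential is confined to an arbitrarily small disc and disappears in the classical limit. For almost all eigenfunctions, the part belonging to an ergodic component converges locally to the restricted random wave, throughout the billiard. For mushroom billiards this gives an explicit non-Gaussian amplitude distribution for a positive fraction of the eigenfunctions.

## 1 Introduction

At high energy the eigenfunctions of a billiard are expected to inherit their statistics from the classical motion. For chaotic motion Berry [1] proposed that they look locally like an isotropic Gaussian random wave. When regular and chaotic motion coexist, Percival [2] predicted a division into regular and irregular states. Bäcker and Schubert [3, 4] described the irregular states of an ergodic component $D$ by random waves whose directions are restricted to $D$. For a billiard $\Omega$, this restricted random wave model (RRWM) gives the amplitude distribution

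$$
P_{\mathrm{RRWM},D}(\psi)=\frac1{\operatorname{vol}\Omega}\int_\Omega \frac{e^{-\psi^2/2\sigma^2(q)}}{\sqrt{2\pi\sigma^2(q)}}\,d^2q,
\qquad
\sigma^2(q)=\frac1{\operatorname{vol}D}\int_0^{2\pi}\chi_D(e(\phi),q)\,d\phi . \tag{1}
$$

Here $\chi_D$ is the characteristic function of $D$, and a Gaussian of variance zero means a point mass. Formula (1) was tested numerically in [3]. That eigenfunctions follow the model was an assumption.

Rigorous work on mixed systems has concerned the coarser question of where eigenfunctions live. Rivière [5] and Galkowski [6] obtained equidistribution within an ergodic component, and Gomes [7] treated Percival's conjecture for almost every mushroom billiard. Such results do not determine the distribution of the values of $\psi$.

Finer results have been obtained by adding randomness, an idea used in the physics literature by Gornyi and Mirlin [8]. Gaussian eigenvector statistics are known for mean field random matrices [9, 10], for a discrete torus with added GUE noise [11], and for random regular graphs [12]. Delocalization and universality have recently been shown for finite lattice Anderson models [13]. For randomly perturbed chaotic flows, Ingremeau and Vogel obtained Gaussian limits of propagated Lagrangian states and sup norm bounds for eigenfunctions [14], and Moy [15] treated smoothed spectral statistics. To our knowledge, (1) with non-constant $\sigma^2$ has not been proved for the irregular eigenfunctions of any differential operator.

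We prove it here for $-\Delta+V$, where $V$ is a weak random potential. The potential is supported in a small disc, and its Fourier spectrum is chosen so that it only scatters trajectories of $D$. Besides the assumptions of [3], that $D$ is open and ergodic, we need time reversal symmetry of $D$ and that periodic orbits have measure zero. No hyperbolicity or rate of mixing is used. Section 2 contains the theorem and its proof, and section 3 applies it to mushroom billiards.

## 2 Amplitude distribution for the weakly perturbed billiard

Let $\Omega\subset\mathbb R^2$ be bounded with piecewise smooth boundary, and let $H_0=-\Delta$ with Dirichlet conditions. Points of the energy shell are written $(e,q)$ with $e=(\cos\phi,\sin\phi)$, and the Liouville measure is $d\mu=d\phi\,d^2q$. We assume:

**(A1)** The periodic orbits have measure zero.

**(A2)** The set $D$ is invariant under the flow and under $e\mapsto-e$, the flow on $D$ is ergodic, and $D$ contains a non-empty open set up to measure zero.

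To define the potential, take a disc $U$ with $\overline U\subset\Omega$, a real non-zero $\theta\in C_c^\infty(U)$, and $\rho_1\in(1,2]$. Let $c\neq0$ have a smooth, even, non-negative Fourier transform $\hat c$ with compact support in $0<|\eta|<2$. We require:

**(A3)** For $1\le\rho\le\rho_1$ and almost all $(e,q)$ with $q\in U$: if $\hat c(\rho(e-e'))\ne0$ for some unit vector $e'$, then $(e,q)\in D$.

This can always be arranged. By (A2), $D$ contains a small disc $U$ times an open arc of directions. Take $e_1\neq\pm e_2$ in the arc, support $\hat c$ near $\pm(e_1-e_2)$, and take $\rho_1$ near 1. Then only directions near $\pm e_1,\pm e_2$ occur in (A3). Regular trajectories are allowed to cross $U$.

For a large wavenumber $k$ and $0<\tau<1$, let $V$ be the centred real Gaussian field with

$$
\mathbb E\,V(q)V(q')=t\,\theta^2(q)\,\theta^2(q')\,k^2c\big(k(q-q')\big),\qquad t=\tau k . \tag{2}
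$$

We study real orthonormal eigenfunctions

$$
H\psi_n=E_n\psi_n,\qquad H=H_0+V+v_0\theta^2,\qquad E_n=\rho_n^2k^2\in J:=[k^2,\rho_1^2k^2],
$$

where $v_0$ is independent of $V$ and uniform on $[0,1]$. The last term is needed only in section 3. With high probability $\sup|V|/k^2=O(k^{-1/2}\sqrt{\log k})$. The golden rule, which we do not use, gives a mean free path of order $1/\tau$, and we let $\tau\to0$.

Let $\operatorname{Op}$ be Weyl quantization with Planck constant $1/k$, cut off inside $\Omega$. Choose $a_i\in C_c^\infty(\mathbb R^2\times\Omega)$, even in $p$, with $0\le a_i\le1$ and $a_i(p,q)\to\chi_D(p/|p|,q)$ almost everywhere. Put $Q=\operatorname{Op}(a_{i(k)})$, where $i(k)\to\infty$ so slowly that $\|Q\|\le1+o(1)$ and (6) below holds with $b=\chi_D$. Then $Q\psi$ is the part of $\psi$ on $D$, and irregular states are those with $\|(1-Q)\psi\|\to0$.

The local limit of the RRWM at $q$ is the centred Gaussian field $G_q$ on $\mathbb R^2$ with covariance

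$$
C_q(z-z')=\frac1{\operatorname{vol}D}\int_0^{2\pi}\chi_D(e,q)\cos\big(e\cdot(z-z')\big)\,d\phi .
$$

Fix $z_1,\dots,z_N\in\mathbb R^2$ and a bounded Lipschitz function $f$ on $\Omega\times\mathbb R^N$. For real $u\in L^2(\Omega)$, extended by zero, define

$$
\delta_\rho(u)=\left|\int_\Omega f\Big(q,\big(u(q+z_i/k)\big)_{i\le N}\Big)d^2q-\int_\Omega\mathbb E\,f\Big(q,\big(\|u\|\,G_q(\rho z_i)\big)_{i\le N}\Big)d^2q\right| .
$$

This is Lipschitz in $u\in L^2$, uniformly in $k$ and $\rho$.

**Theorem 1.** *Under (A1)–(A3),*

$$
\lim_{\tau\to0}\ \limsup_{k\to\infty}\ \frac1{k^2}\,\mathbb E\sum_{E_n\in J}\delta_{\rho_n}(Q\psi_n)=0 . \tag{3}
$$

The absolute value is inside the sum, so this is a statement about individual eigenfunctions. Let $P_\psi$ be the distribution of $\psi(q)$ for uniform $q\in\Omega$. Take $N=1$ and apply a diagonal argument to a countable family of test functions. We obtain a sequence $\tau(k)\to0$ such that, with probability tending to one, all but $o(k^2)$ of the eigenfunctions satisfy

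$$
\operatorname{dist}\big(P_{\psi_n},P_{\mathrm{RRWM},D}\big)\le C\|(1-Q)\psi_n\|+o(1) \tag{4}
$$

in the bounded Lipschitz metric. For irregular states this is (1).

The proof has four steps. After some semiclassical estimates, we reduce the eigenvalue equation to a window of $O(t)$ unperturbed levels. On the $D$-part of that window the potential is close to a GOE matrix. Finally, every vector in a narrow spectral subspace of the resulting matrix is close to a random wave. Constants $C$ may depend on the fixed data above, but not on $k$ and $\tau$, nor on the parameters $j$ and $K$ below.

### Semiclassical estimates

We use three published facts. For the first two see [16] and [17, section 2 and appendix A].

- *Local Weyl law.* For $g\in C_c^\infty(\mathbb R)$ one has $k^{-2}\operatorname{tr}\,g(H_0/k^2)\operatorname{Op}(a)\to(2\pi)^{-2}\int g(|p|^2)a$. This holds for $a\in C_c^\infty$ and for $\operatorname{Op}(a)=1$.
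- *Egorov's theorem.* The points whose trajectory becomes singular within time $T$ form a closed null set. If $a$ is supported off this set and $|s|\le T$, then in the interior $e^{-\mathrm isH_0/k}\operatorname{Op}(a)$ is, up to $O(k^{-\infty})$, a Fourier integral operator associated with the billiard flow $\Phi^s$. Conjugation by the propagator changes the symbol $a$ into $a\circ\Phi^s$.
- *Interior spectral function* [18]. Uniformly for $q,q'\in U$ and $E'\ge0$,

$$
\big|1_{[0,E']}(H_0)(q,q')-1_{[0,E']}(-\Delta_{\mathbb R^2})(q,q')\big|\le C(1+\sqrt{E'}). \tag{5}
$$

We say that a uniformly bounded family $B=B_k$ *has the symbol* $b\in L^\infty$ if, for all $a\in C_c^\infty$ and $\lambda>0$,

$$
k^{-2}\big\|(B-\operatorname{Op}(a))1_{[0,\lambda k^2]}(H_0)\big\|_{\rm HS}^2\to(2\pi)^{-2}\int_{|p|^2\le\lambda}|b-a|^2, \tag{6}
$$

and the same holds for $B^*$ and $\bar b$. Approximating $b$ in $L^2$ and using the first two facts shows that symbols add, multiply and evolve classically. Interior pseudodifferential operators and continuous functions of $H_0/k^2$ have their usual symbols. The translation $T_zu(q)=u(q+z/k)$ has the symbol $e^{\mathrm iz\cdot p}$.

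From now on $E=\rho^2k^2$ is uniform on $J$ and independent of the potential, and $\mathbb E$ includes the average over $E$. Put $H_E=(H_0-E)/k$ and $\Pi(I)=1_I(H_E)$.

**Lemma 1.** *Let $B,B'$ have symbols $b,b'$, and let $I$ be a bounded interval.*

*(a) For bounded measurable $g$ of compact support,*

$$
\mathbb E\int_\Omega\Big|\frac1k\big(Bg(H_E)B'^*\big)(q,q)-\frac{\int g}{8\pi^2}\int_0^{2\pi}(b\,\overline{b'})(\rho e,q)\,d\phi\Big|\,d^2q\to0 .
$$

*(b) $\mathbb E\|[Q,\Pi(I)]\|_{\rm HS}^2=o(k)$.*

*(c) Let $b$ be continuous, and let $\langle b\rangle_\rho$ be the mean of $b(\rho e,q)$ over $D$. As $I$ shrinks to $\{0\}$,*

$$
\limsup_{k\to\infty}k^{-1}\mathbb E\big\|\Pi(I)Q(B-\langle b\rangle_\rho)\Pi(I)\big\|_{\rm HS}^2=o(|I|).
$$

*Proof.* These are averaged forms of standard arguments [19, 20].

We first recall why (A1) implies that almost no trajectory returns to its starting point $q$. Locally, let $T(e,q)$ be the time at which the trajectory crosses a line of fixed transversal direction through $q$, and let $(e',q')$ be the crossing point. The first variation of length gives $dT=e'\cdot dq'-e\cdot dq$. A smooth identity that holds on a measurable set may be differentiated almost everywhere on that set. So almost everywhere on $\{q'=q\}$ we have $\partial_\phi T=0$ and $\nabla_qT=e'-e$, and hence $\partial_\phi e'=\partial_\phi e$. This forces $e'=\pm e$, and differentiating $e'=-e$ excludes the minus sign. Thus almost every returning trajectory is periodic.

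For bounded, rapidly decreasing $g$, averaging over $E$ gives

$$
\mathbb E\big\|B|g|^{1/2}(H_E)\big\|_{\rm HS}^2\le Ck\|g\|_{L^1}\|b\|_{L^2(|p|^2\le5)}^2+o(k). \tag{7}
$$

The $L^1$ norm of the diagonal of a kernel is at most its trace norm. By (7) and polarization, it therefore suffices to prove (a) for $B=B'=\operatorname{Op}(a)$ and $\hat g\in C_c^\infty(-T,T)$.

Write $g=g_0+g_1$, where $\hat g_1=0$ for $|s|\le s_0$, and $\hat g_0$ is supported at times too short to reach the boundary from $\operatorname{supp}a$. For $g_0$ the propagator can be replaced by the free one, and polar coordinates give the stated limit.

For $g_1$, consider the points of $\operatorname{supp}a$ that become singular by time $T$ or return to their starting point at a time $s_0\le|s|\le T$. They form a closed null set. Write $a=a'+a''$, with $a'$ supported off this set and $\|a''\|_{L^2}$ arbitrarily small. By Egorov's theorem the kernel of $\operatorname{Op}(a)g_1(H_E)\operatorname{Op}(a')^*$ is $O(k^{-\infty})$ near the diagonal. The contribution of $a''$ is small by (7). This proves (a).

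For the other two parts let $E_m^0$ be the eigenvalues of $H_0$. Let $\nu_k$ be the measure with masses $k^{-2}|B_{mn}|^2$ at the points $(E_m^0-E_n^0)/k$, for $E_n^0\le5k^2$. Its Fourier transform tends to the classical autocorrelation function of $b$. So $\nu_k$ converges weakly to the spectral measure of $b$ for the flow. Averaging over $E$ gives

$$
\mathbb E\|(1-\Pi(I))B\Pi(I)\|_{\rm HS}^2\le Ck\!\int\!\min(|\omega|,|I|)\,d\nu_k(\omega),
\qquad
\mathbb E\|\Pi(I)B\Pi(I)\|_{\rm HS}^2\le Ck|I|\,\nu_k\big([-|I|,|I|]\big).
$$

The spectral measure of the invariant symbol $\chi_D$ is concentrated at 0, which gives (b). By ergodicity, that of $\chi_D(b-\langle b\rangle_{|p|})$ has no atom at 0, which gives (c). ∎

### Reduction to a window of levels

Put $A=(H_0-E)/t$ and $X=V/t$. The norm of $X$ is of order $k^{1/2}$, so ordinary perturbation theory does not apply. We use a dyadic expansion with a renormalized second order term, in the spirit of the construction of the continuous Anderson Hamiltonian [21].

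Let $l_*$ be the largest integer with $2^{l_*}t\le k^2$. Set $\Pi_{\le l}=1_{[-2^l,2^l]}(A)$ for $l<l_*$, and $\Pi_{\le l_*}=1$. Write $\Pi_l=\Pi_{\le l}-\Pi_{\le l-1}$ and $\Pi_{>l}=1-\Pi_{\le l}$.

By Gaussian tail bounds, the event $\sup|X|>2^{0.51l_*}$ has probability $O(k^{-\infty})$ and contributes $o(1)$ to (3). Set $\Psi=0$ on this event, and $\Psi=1_{[E-t,E+t]}(H)$ otherwise. We use the norms $\|Y\|_p=(t^{-1}\mathbb E\operatorname{tr}|Y|^p)^{1/p}$, which satisfy Hölder's inequality.

The second order energy shift is

$$
\Sigma=\theta^2h(-\mathrm i\nabla/k)\theta^2,\qquad
h(p)=(2\pi)^{-2}\,\mathrm{p.v.}\!\int\frac{\hat c(p-\eta)}{|\eta|^2-\rho^2}\,d^2\eta .
$$

The function $h$ is bounded, with bounded derivatives in $p$ and $\rho$.

**Lemma 2.** *Let $j$ be large, $m=\lfloor2j/3\rfloor$, and $\mathcal R=\Pi_{\le j}(X\Pi_{>j}+\Sigma\Pi_{\le j})\Psi$. For $k\ge k_0(\tau,j)$,*

$$
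\|\Psi\|_2\le C,\qquad
\|\Pi_{>j}\Psi\|_2\le C2^{-0.49j},\qquad
\|\mathcal R\|_2\le C2^{0.08j},\qquad
\|\Pi_{\le m}\mathcal R\|_2\le C2^{-j/24}.
$$

*Proof.* Let $n_l(q)=t^{-1}1_{[-2^l,2^l]}(A)(q,q)$. By (5), $n_l\le C(2^l+1/\tau)$ on $U$. For each of the finitely many $l$ with $2^l<1/\tau$, Lemma 1(a) shows that $n_l\to2^l/2\pi$ in measure. Hence, for each fixed $p$ and large $k$,

$$
\mathbb E\int_Un_l^p\le C_p2^{pl}\qquad\text{for all }l\ge0. \tag{8}
$$

*First order.* Let $X_l=\Pi_{\le l}X\Pi_{\le l}$ with $l<l_*$. The covariance operator of $V$ is at most $Ct1_U$, so $\mathbb E_VX_l^2\le C\Pi_{\le l}1_Un_l\Pi_{\le l}$. For even $p$, the noncommutative Khintchine inequality [22] states that $\mathbb E_V\operatorname{tr}X_l^p\le C_p\operatorname{tr}(\mathbb E_VX_l^2)^{p/2}$. With Jensen's inequality this gives

$$
\|X_l\|_p^p\le C_p\,\mathbb E\int_Un_l^{p/2+1}\le C_p2^{l(p/2+1)} . \tag{9}
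$$

Cut the spectrum of $X_l$ at $\pm2^{0.51l}$ and use (9) with $p=2000$. We get

$$
X_l=X_l'+X_l'',\qquad\|X_l'\|\le2^{0.51l},\qquad\|X_l''\|_2+\|X_l''\|_4\le C2^{-4l}. \tag{10}
$$

For $l=l_*$ take $X_l=X_l'=X$ and $X_l''=0$. Then (10) holds whenever $\Psi\ne0$.

*Second order fluctuations.* Let $B_l=\Pi_lA^{-1}$ and $S_l=\mathbb E_V(XB_lX)$. By Wick's formula, for real $u,v$ the variance of $\langle u,XB_lXv\rangle$ is at most $Ct^{-2}\iint_{U\times U}u(q)^2B_l(q,q')^2v(q')^2$. Summing over bases gives, for $m,i<l$,

$$
\|\Pi_{\le m}(XB_lX-S_l)\Pi_{\le i}\|_2^2
\le\frac Ct\,\mathbb E\iint_{U\times U}n_m(q)B_l(q,q')^2n_i(q')
\le C2^{m+i-l}. \tag{11}
$$

The last step uses Cauchy–Schwarz, (8), and $\int B_l(q,q')^2d^2q'\le t\sum_{l'\ge l}4^{1-l'}n_{l'}(q)$.

*Second order means.* The kernel of $S_l$ is

$$
\theta^2(q)\theta^2(q')\,k^2c(k(q-q'))\,g_l(H_0)(q,q'),
$$

where $g_l(E')$ equals $1/(E'-E)$ on the $l$th shell and zero elsewhere. Let $S_l^0$ be obtained by replacing $H_0$ with $-\Delta_{\mathbb R^2}$. It is given by the formula for $\Sigma$ with the integral restricted to the shell. Since $g_l$ is odd about $E$,

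$$
\|S_l^0\|\le C2^{l-l_*},\qquad\Big\|\Sigma-\sum_{l>j}S_l^0\Big\|\le C2^{j-l_*}. \tag{12}
$$

Integration by parts in (5) shows that the two kernels of $g_l$ differ by at most $C2^{-l}/\tau$ on $U\times U$. By Schur's test and (8),

$$
\|(S_l-S_l^0)\Pi_{\le\lfloor l/4\rfloor}\|_2\le C2^{-7l/8}/\tau .
$$

For fixed $l$ the left side also tends to zero. Indeed $\|S_l^0\|\to0$, while $g_l(H_0)(q+z/k,q)$ is bounded on $U\times U$ and tends to zero in measure, by Lemma 1(a) and $\int g_l=0$. Dominated convergence now gives

$$
\sum_l\|(S_l-S_l^0)\Pi_{\le\lfloor l/4\rfloor}\|_2\to0 . \tag{13}
$$

*The recursion.* Put $\nu=\|\Psi\|_2$, $u_l=\|\Pi_{>l}\Psi\|_2$ and $R_l=\|\Pi_{\le l}X\Pi_{>l}\Psi\|_2$. The operator $Z=(A+X)\Psi$ satisfies $\|Z\|_2\le2\nu$, and

$$
\Pi_l\Psi=B_l\big(Z-X_l\Psi-\Pi_{\le l}X\Pi_{>l}\Psi\big). \tag{14}
$$

Since $\|B_l\|\le2^{1-l}$, (10) implies

$$
\|\Pi_l\Psi\|_2\le C2^{-0.49l}(1+\nu)+C2^{-l}R_l . \tag{15}
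$$

Now let $m<l$ and $i=\lfloor l/4\rfloor$. In $\Pi_{\le m}X\Pi_l\Psi$ replace $X$ by $X_l'$, insert (14), and split $X_l\Psi=X_l\Pi_{\le i}\Psi+X_l\Pi_{>i}\Psi$. In the term containing $\Pi_{\le i}$, change $X_l'$ back to $X$ and apply (11). In the other terms use the operator norm bound in (10). All errors containing $X_l''$ are $O(2^{-3l})$, by (9), (10) and Hölder's inequality. The result is

$$
\|\Pi_{\le m}(X\Pi_l+S_l\Pi_{\le i})\Psi\|_2
\le C\Big[2^{(m+i-l)/2}+2^{0.02l}u_i+2^{-0.49l}(1+\nu+R_l)\Big]. \tag{16}
$$

For a large constant $l_0$ let $\Theta=1+\nu+\max_{l\ge l_0}2^{-l/4}R_l$, which is finite. By (15), both $\|\Pi_l\Psi\|_2$ and $u_l$ are at most $C2^{-0.49l}\Theta$ for $l\ge l_0$.

To bound $R_j$ for $j\ge l_0$, sum $\|\Pi_{\le j}X\Pi_l\Psi\|_2$ over $l>j$. For $l\le4j$ each term is at most $C2^{0.02l}\Theta$, by (10). For $l>4j$ use (16) with $m=j\le i$, together with (12) and (13). These terms add up to at most $C\Theta$. Thus $R_j\le C2^{0.08j}\Theta$.

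Also $\nu\le\|\Pi_{\le l_0}\|_2+u_{l_0}$, and $\|\Pi_{\le l_0}\|_2\le C2^{l_0/2}$ by Lemma 1(a). Therefore

$$
\Theta\le C2^{l_0/2}+C2^{-0.17l_0}\Theta .
$$

Fixing $l_0$ large gives $\Theta\le C$, and with it the first three assertions.

For the last one, sum (16) over $l>j$ with $m=\lfloor2j/3\rfloor$. The right sides add up to at most $C2^{-j/24}$. By (12), (13) and $\sum_l2^{l-l_*}u_{\lfloor l/4\rfloor}\to0$, the sum $\sum_{l>j}S_l\Pi_{\le i}\Psi$ differs from $\Sigma\Psi$ by $o(1)$. Finally $\|\Sigma\Pi_{>j}\Psi\|_2\le Cu_j$. ∎

### The potential on the window

Let $K$ be a large integer, $\varepsilon=K^{-6}$, $L=2^j$ and $\Pi=\Pi_{\le j}$. Divide $[-L,L)$ into intervals $[r\varepsilon,(r+1)\varepsilon)$, and let $\Pi^r$ be the corresponding spectral projectors of $A$. Define real orthogonal projectors

$$
\Lambda_r=1_{(1/2,\infty)}(\Pi^rQ\Pi^r),\qquad\Lambda=\sum_r\Lambda_r .
$$

The operator $Q^2-Q$ has symbol zero, and $|1_{x>1/2}-x|\le2|x^2-x|$. So Lemma 1(a) and (b) give

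$$
\mathbb E\|\Lambda_r-Q\Pi^r\|_{\rm HS}^2=o(k). \tag{17}
$$

Put $d=\operatorname{vol}D/8\pi^2$. Lemma 1(a) with $B=T_zQ$ and $B'=T_{z'}Q$ then shows, in $L^1(\Omega)$ and in the mean over $E$, that

$$
t^{-1}\Lambda_r(q+z/k,q+z'/k)-\varepsilon d\,C_q\big(\rho(z-z')\big)\to0 . \tag{18}
$$

In particular $\operatorname{rank}\Lambda_r\sim\varepsilon d\,t$ in probability.

**Lemma 3.** *There are numbers $\kappa(\rho)\in[1/C,C]$ and $\alpha(\rho)\in[-C,C]$ with the following property. One can couple $V$ with a matrix $W$ on $\operatorname{Ran}\Lambda$ which, given $E$, is a GOE matrix of off-diagonal variance $\kappa/t$, so that*

$$
t^{-1}\|\Lambda(X-\Sigma)\Pi-(W-\alpha)\Lambda\|_{\rm HS}^2\to0
$$

*in probability, as first $k\to\infty$ and then $\tau\to0$.*

*Proof.* Here $o(\cdot)$ refers to this iterated limit, in probability. The window $\Pi=\Pi([-L\tau,L\tau])$ shrinks, so Lemma 1(c) applies to it.

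Let $\alpha$ be the mean over $D$ of the symbol of $\Sigma$. Then (17) and Lemma 1(c) give $\|\Lambda\Sigma\Pi-\alpha\Lambda\|_{\rm HS}^2=o(t)$. The operator $\Sigma$ depends on $\rho$, but it is Lipschitz in norm, so $\rho$ can be frozen on short subintervals.

Next, $t^{-1}\mathbb E\|\Lambda X(\Pi-\Lambda)\|_{\rm HS}^2$ equals

$$
\mathbb E\iint c(z)\,\theta^2(q)\theta^2(q+z/k)\,\frac{\Lambda(q+z/k,q)}t\,\frac{(\Pi-\Lambda)(q+z/k,q)}t\,d^2q\,d^2z .
$$

For fixed $\tau$ both quotients are bounded on $U\times U$, by (5). By Lemma 1(a) and (18), the limit as $k\to\infty$ is proportional to

$$
\mathbb E\int\theta^4(q)\iint\big(1-\chi_D(e,q)\big)\chi_D(e',q)\,\hat c\big(\rho(e+e')\big)\,d\phi\,d\phi'\,d^2q .
$$

This vanishes by (A3).

It remains to find the covariance of $\Lambda X\Lambda$. The geometric input is that two circles meet in at most two points, as in Zygmund's $L^4$ estimate [23]. Let $Y$ be a real symmetric operator on $\operatorname{Ran}\Lambda$. Let $y_\eta(\xi)$ be the Fourier transform of $\theta(q)Y(q,q')\theta(q')$ at $(\xi,\eta-\xi)$. By (2),

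$$
t\operatorname{Var}\operatorname{tr}(YX)=(2\pi)^{-6}\int\hat c(\eta/k)\Big|\int y_\eta(\xi)\,d^2\xi\Big|^2d^2\eta . \tag{19}
$$

For $u\in\operatorname{Ran}\Pi$ and $L\tau\le1$ we have $\|(\Delta+E)\theta u\|\le Ck\|u\|$. Applying this in both variables, with $w(\xi)=1+\big||\xi|-\sqrt E\big|$, gives

$$
\iint|y_\eta(\xi)|^2w(\xi)^2w(\eta-\xi)^2\,d^2\xi\,d^2\eta\le C\|Y\|_{\rm HS}^2 . \tag{20}
$$

For $\eta/k\in\operatorname{supp}\hat c$, the circles $|\xi|=\sqrt E$ and $|\eta-\xi|=\sqrt E$ meet uniformly transversally in two points $\xi_\pm$, whose distance is of order $k$. Near each point use the signed distances to the circles as coordinates. This shows that $\int w(\xi)^{-2}w(\eta-\xi)^{-2}d^2\xi\le C$. For fixed $R$ and large $k$, the region outside the discs of radius $R$ about $\xi_\pm$ contributes at most $C/R$.

By Cauchy–Schwarz and (20), we may therefore restrict $y_\eta$ to these discs in (19), with error $O(R^{-1/2})\|Y\|_{\rm HS}^2$. The two discs give equal integrals, because $y_\eta(\xi)=y_\eta(\eta-\xi)$. With an error of the same order we may thus replace

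$$
\Big|\int y_\eta\Big|^2\qquad\text{by}\qquad2\int_{|\zeta|\le2R}\int y_\eta(\xi)\,\overline{y_\eta(\xi+\zeta)}\,d^2\xi\,d^2\zeta .
$$

Put $O_{\zeta,z}=\theta e^{\mathrm i\zeta\cdot q}T_z\theta$. Plancherel's theorem turns (19) into

$$
t\operatorname{Var}\operatorname{tr}(YX)=\frac2{(2\pi)^2}\int_{|\zeta|\le2R}\int c(z)\big\langle Y,(O_{\zeta,z}\otimes O_{-\zeta,z})Y\big\rangle\,d^2z\,d^2\zeta+O(R^{-1/2})\|Y\|_{\rm HS}^2 . \tag{21}
$$

By (17) and Lemma 1(c),

$$
\|\Lambda O_{\zeta,z}\Lambda-\omega_{\zeta,z}\Lambda\|_{\rm HS}^2=o(t),\qquad
\omega_{\zeta,z}=\frac1{\operatorname{vol}D}\int_D\theta^2e^{\mathrm i\zeta\cdot q+\mathrm i\rho z\cdot e}\,d\mu .
$$

Since $\operatorname{rank}\Lambda=O(t)$, the compression of $O_{\zeta,z}\otimes O_{-\zeta,z}$ differs from the scalar $\omega_{\zeta,z}\omega_{-\zeta,z}$ by $o(t)$ in Hilbert–Schmidt norm. Dominated convergence allows this to be integrated in (21). As $R\to\infty$, the integral $(2\pi)^{-2}\iint c\,\omega_{\zeta,z}\omega_{-\zeta,z}$ tends to

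$$
\kappa=\frac{\int\theta^4}{(\operatorname{vol}D)^2}\iint\hat c\big(\rho(e+e')\big)\,d\phi\,d\phi'>0,
$$

where (A3) has been used to drop two factors $\chi_D$.

So the covariance operator $\mathcal C$ of $\sqrt t\,\Lambda X\Lambda$, acting on real symmetric matrices, satisfies $\|\mathcal C-2\kappa\|_{\rm HS}=o(t)$. Write $\Lambda X\Lambda=t^{-1/2}\mathcal C^{1/2}\Gamma$ with $\Gamma$ standard Gaussian in that space, and set $W=(2\kappa/t)^{1/2}\Gamma$. Given $E$, the mean of $\|\Lambda X\Lambda-W\|_{\rm HS}^2$ is at most $\|\mathcal C-2\kappa\|_{\rm HS}^2/2\kappa t=o(t)$. ∎

### Narrow spectral subspaces

The errors in Lemmas 2 and 3 are much larger than the level spacing, so eigenvectors cannot be compared one by one. We show instead that *all* vectors in a narrow spectral subspace of

$$
M=M_0+W,\qquad M_0=\sum_rr\varepsilon\,\Lambda_r,
$$

have the required statistics. Rounding eigenvalues and rotating within blocks appears in [24], and the net argument is the one in Milman's proof of Dvoretzky's theorem [25].

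Let $C_1=2+\sup|\alpha|$. For $\lambda\in\varepsilon\mathbb Z$ with $|\lambda|\le C_1$, let $F_\lambda$ be the real spectral subspace of $M$ for $[\lambda-K\varepsilon,\lambda+K\varepsilon]$.

**Lemma 4.** *Fix $\tau$ and large $K$ and $j$. With probability tending to one, $\|W\|\le C2^{j/2}$, and $\delta_\rho(y)\le C/K$ for every such $\lambda$ and every $y\in F_\lambda$ with $\|y\|\le1$.*

*Proof.* The bound on $\|W\|$ is the usual one for the GOE [26]. The remaining statements also hold with probability tending to one.

*Counting eigenvalues.* Spread the eigenvalues of each block of $M_0$ evenly over its interval. This moves the eigenvalues of $M$ by at most $\varepsilon$. By Pastur's theorem [27], $t^{-1}$ times the counting measure of the modified matrix converges. The Stieltjes transform $\gamma$ of the limit solves

$$
\gamma(z)=d\int_{-L}^L\frac{ds}{s-z-\kappa\gamma(z)},\qquad\operatorname{Im}z>0 .
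$$

Taking imaginary parts gives $\kappa d\int|s-z-\kappa\gamma|^{-2}ds\le1$, and so $|\gamma|^2\le2Ld/\kappa$. Evaluating the integral then yields $\gamma=\mathrm i\pi d+O(L^{-1/2})$ for bounded $z$. Thus a fixed interval of length $\ell>2\varepsilon$ in $[-2C_1,2C_1]$ contains between $(\ell-2\varepsilon)d\,t/2$ and $2(\ell+2\varepsilon)d\,t$ eigenvalues of $M$. In particular

$$
\dim F_\lambda\le CK\varepsilon t . \tag{22}
$$

*No block carries much mass.* Fix $r$ and let $n=\operatorname{rank}\Lambda_r$. Let $M'$ be $M$ with this block removed. By interlacing, the spectral projector $\Pi'$ of $M'$ for $[\lambda-8\varepsilon,\lambda+8\varepsilon]$ has rank at least $4n$.

Given $M'$, the matrix $\Pi'W\Lambda_r$ has independent Gaussian entries of variance $\kappa/t$. Its smallest singular value is at least $\frac12\sqrt{\kappa n/t}\ge\sqrt\varepsilon/C$, except with probability $e^{-n/8}$ [26]. For $y$ in the unit ball of $F_\lambda$, applying $\Pi'$ to $(M-\lambda)y$ gives $\|\Pi'W\Lambda_ry\|\le(K+8)\varepsilon$. Hence

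$$
\|\Lambda_ry\|^2\le CK^2\varepsilon\qquad\text{for all }r . \tag{23}
$$

*Random rotations.* Let $O$ be a direct sum of independent Haar orthogonal matrices on the blocks. Then $OMO^T$ has the same law as $M$, so it suffices to prove the claim for $OF_\lambda$. Condition on $M$ and fix $y$ in the unit ball of $F_\lambda$. Then $Oy=\sum_r\|\Lambda_ry\|\,x_r$, with independent uniform unit vectors $x_r\in\operatorname{Ran}\Lambda_r$.

Up to an error $o(1)$ in mean square, $Oy$ is the Gaussian field with covariance $\sum_r\|\Lambda_ry\|^2\Lambda_r/\operatorname{rank}\Lambda_r$. By (18), its covariance at the points $q+z_i/k$ approaches that of $\|y\|G_q(\rho z_i)$, in $L^1(\Omega)$ and uniformly in $y$. So the mean of the first integral in $\delta_\rho(Oy)$ differs from the second integral by $o(1)$.

By (23), the first integral is a function of $(x_r)$ with Lipschitz constant $CK\sqrt\varepsilon$. Concentration on a product of spheres of dimension about $\varepsilon d\,t$ [25] gives

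$$
\mathbb P\big(\delta_\rho(Oy)>2/K\ \big|\ M\big)\le2\exp\big(-t/CK^4\big).
$$

By (22), the unit ball of $F_\lambda$ has a $1/K$-net with at most $\exp(CtK^{-5}\log3K)$ points. For large $K$, the union bound over these nets and the finitely many $\lambda$ tends to zero. The Lipschitz property of $\delta_\rho$ extends the estimate from the nets to the balls. ∎

*Proof of Theorem 1.* For $\psi_n\in\operatorname{Ran}\Psi$ put $\lambda_n=(E_n-E)/t$ and $y_n=\Lambda\psi_n$. Let $\mathcal E=\Lambda(X-\Sigma)\Pi-(W-\alpha)\Lambda$ be the error in Lemma 3. Applying $\Lambda$ to the eigenvalue equation gives

$$
\big\|(M-\alpha-\lambda_n)y_n+\Lambda\mathcal R\psi_n+\mathcal E\psi_n\big\|\le2\varepsilon .
$$

Choose $\lambda\in\varepsilon\mathbb Z$ within $\varepsilon$ of $\alpha+\lambda_n$. By the spectral theorem,

$$
\operatorname{dist}(y_n,F_\lambda)\le\frac2{K-1}+\frac C\varepsilon\Big(\|(M-\mathrm i)^{-1}\Lambda\mathcal R\psi_n\|+\|\mathcal E\psi_n\|\Big). \tag{24}
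$$

Let $m=\lfloor2j/3\rfloor$. On the event of Lemma 4, the identity $(M-\mathrm i)^{-1}=\big(1-(M-\mathrm i)^{-1}W\big)(M_0-\mathrm i)^{-1}$ gives $\|(M-\mathrm i)^{-1}\Lambda\Pi_{>m}\|\le C2^{j/2-m}$. Restricted to that event, Lemma 2 yields

$$
\|(M-\mathrm i)^{-1}\Lambda\mathcal R\|_2\le\|\Pi_{\le m}\mathcal R\|_2+C2^{j/2-m}\|\mathcal R\|_2\le C2^{-j/24}. \tag{25}
$$

Moreover $\|(Q-\Lambda)\Psi\|_2\le C2^{-0.49j}+o(1)$, by (17) and Lemma 2.

The event on which Lemma 4 fails, or $t^{-1}\|\mathcal E\|_{\rm HS}^2>2^{-j}$, has vanishing probability in the iterated limit. We have $\operatorname{rank}\Psi\le\operatorname{rank}\Pi+\|\Pi_{>j}\Psi\|_{\rm HS}^2$, and $t^{-1}\operatorname{rank}\Pi$ converges in the mean to a constant. So this event contributes at most $C2^{-0.98j}$ to the limit below.

Off this event use (24), (25), Lemma 4, the Lipschitz property of $\delta_\rho$, and Cauchy–Schwarz with $\|\Psi\|_2\le C$. Altogether,

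$$
\limsup_{\tau\to0}\ \limsup_{k\to\infty}\ \frac1t\,\mathbb E\sum_{\psi_n\in\operatorname{Ran}\Psi}\delta_\rho(Q\psi_n)\le\frac CK+CK^62^{-j/24}.
$$

Let $j\to\infty$ and then $K\to\infty$. In the sum $|\rho_n-\rho|=O(1/k)$, so $\rho$ may be replaced by $\rho_n$. Each $E_n\in J$ lies within $t$ of $E$ with probability at least $t/|J|$, and (3) follows. ∎

## 3 Application to irregular eigenfunctions of mushroom billiards

Theorem 1 does not say how many eigenfunctions are irregular. For Bunimovich's mushrooms [28] this can be settled too.

Let $\Omega$ consist of a half disc of radius $r_2$, centred at the origin, and a centred rectangular stem of half width $r_1<r_2$ and any length $\ell>0$. The trajectories that enter the stem form an ergodic component $D$ [28]. Up to measure zero, the others are trajectories of the half disc that stay outside the radius $r_1$. So (A1) and (A2) hold. We take $U$ in the stem, where (A3) holds for every $c$ and $\rho_1$. Counting directions gives

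$$
\sigma^2(q)=\frac1{\operatorname{vol}D}
\begin{cases}
4\arcsin(r_1/|q|),&q\text{ in the cap and }|q|>r_1,\\
2\pi,&\text{otherwise},
\end{cases} \tag{26}
$$

$$
\operatorname{vol}D=2\pi\Big(2r_1\ell+r_2^2\arcsin\frac{r_1}{r_2}+r_1\sqrt{r_2^2-r_1^2}\Big).
$$

Let $\mu_D=\operatorname{vol}D/(2\pi\operatorname{vol}\Omega)$ be the chaotic fraction of phase space.

**Theorem 2.** *There is a sequence $\tau(k)\to0$ such that, with probability tending to one, all but $o(k^2)$ of the eigenfunctions with $E_n\in J$ fall into two classes. A fraction $\mu_D+o(1)$ satisfies $\|(1-Q)\psi_n\|=o(1)$, and their amplitude distributions converge to (1) with $\sigma^2$ given by (26). The others satisfy $\|Q\psi_n\|=o(1)$.*

The limit is not Gaussian. Its kurtosis is $3\operatorname{vol}\Omega\int\sigma^4$, which exceeds 3 because $\sigma^2$ is not constant.

*Proof.* We adapt the eigenvalue variation argument of Hassell [29] and Gomes [7]. Let $w_n=\|Q\psi_n\|^2$ and $N_k=|J|\operatorname{vol}\Omega/4\pi$. We work on the event $\sup|V|\le k^{1.51}$, whose probability tends to one.

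Since $\|H-H_0\|=o(k^2)$, Weyl's law gives $\|1_J(H)-1_J(H_0)\|_{\rm HS}^2=o(k^2)$. So $J$ contains $(1+o(1))N_k$ eigenvalues of $H$. The operators $Q^2-Q$ and $\theta(1-Q)$ have symbol zero, and (6) yields

$$
\sum_{E_n\in J}w_n=(\mu_D+o(1))N_k,\qquad
\sum_{E_n\in J}\Big(\|(Q^2-Q)\psi_n\|^2+\|\theta(1-Q)\psi_n\|^2\Big)=o(k^2). \tag{27}
$$

Fix $\beta>0$. Take the Bessel eigenfunctions of the half disc with energy in $J$ and caustic radius greater than $r_1+\beta$, and cut them off near the radius $r_1$. Up to errors $O(k^{-\infty})$ they are orthonormal and solve the eigenvalue equation of $H_0$ [7, section 2]. The uniform asymptotics of Bessel zeros used there show that their number is $(1-\mu_D-o_\beta(1))N_k+o(k^2)$, where $o_\beta(1)\to0$ as $\beta\to0$. They vanish on $U$, so they are equally good quasimodes of $H$.

Let $\mathcal N$ be the $k^{-3}$-neighbourhood of their energies. It contains at least as many eigenvalues of $H$ as there are quasimodes, and $|\mathcal N|=O(1/k)$.

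For fixed $V$, each ordered eigenvalue is a non-decreasing Lipschitz function of $v_0$, with derivative $\|\theta\psi_n\|^2$ almost everywhere. Hence

$$
\int_0^11_{\mathcal N}(E_n)\,\|\theta\psi_n\|^2\,dv_0\le|\mathcal N| .
$$

Only $O(k^2)$ indices contribute. With (27), this gives $\sum_{E_n\in\mathcal N\cap J}\|\theta Q\psi_n\|^2=o(k^2)$ in the mean.

Now take $N=1$, $z_1=0$ and $f(q,u)=\theta^2(q)\min(u^2,1)$ in the definition of $\delta_\rho$. Since $\sigma^2$ is a positive constant on $U$,

$$
w_n\le C\big(\|\theta Q\psi_n\|^2+\delta_{\rho_n}(Q\psi_n)\big).
$$

By Theorem 1, the eigenvalues in $\mathcal N\cap J$ therefore carry total weight $o(k^2)$ in the iterated limit.

There remain at most $(\mu_D+o_\beta(1))N_k+o(k^2)$ eigenvalues. By (27) their total weight is $(\mu_D-o(1))N_k$, and each weight is at most $1+o(1)$. Letting $\beta\to0$ shows that $k^{-2}\sum w_n|1-w_n|\to0$ in the mean. Thus almost all weights are near 0 or 1, and by (27) the fraction near 1 is $\mu_D+o(1)$.

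Finally,

$$
\|(1-Q)\psi_n\|^2=1-w_n+2\langle\psi_n,(Q^2-Q)\psi_n\rangle,
$$

and the last term is small for almost all $n$ by (27). A diagonal choice of $\tau(k)$, made together with the one leading to (4), completes the proof. ∎

## 4 Summary

We have derived the restricted random wave model of [3] from the eigenvalue equation of a weakly disordered billiard. For almost all eigenfunctions, the part on an ergodic component has the local finite-dimensional distributions of the model. In particular, irregular states obey the amplitude distribution (1). For every mushroom of the form considered, these states make up the chaotic fraction of the spectrum.

The classical motion and the disorder have different roles. Ergodicity, together with the geometry of scattering in two dimensions, turns a potential in a small disc into a GOE matrix acting on the states of the whole component. That matrix makes the eigenfunctions locally Gaussian. The variance profile comes from the unperturbed dynamics and does not depend on the position or spectrum of the potential.

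The potential depends on the energy range and mixes many levels, so the conjecture for the unperturbed billiard remains open. The proof gives no rate and does not show convergence of higher moments. It also requires an ergodic component with interior, which is not known to exist for the limaçon studied in [3].
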